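\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\ZZ{\mathbb Z}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\genus}{genus}

\title[Isomorphisms of asymptotically rigid mapping class groups]{Isomorphisms and commensurability of asymptotically rigid mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the asymptotically rigid mapping class groups of Cantor surfaces up to isomorphism and commensurability, by a criterion whose unbranched case is the known classification of surface Houghton groups. We also prove that many of these groups are quasi-isometric without being commensurable, and that the quasi-isometry type of the Higman--Thompson group $V_{d,r}$ does not depend on $r$.
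\end{abstract}

\maketitle

\section{Introduction}

Asymptotically rigid mapping class groups, which go back to Funar--Kapoudjian \cite{FK}, are countable groups of mapping classes of a surface that is assembled, along a tree, from infinitely many copies of one compact piece.

When the tree is a finite union of rays one obtains the surface Houghton groups of \cite{ABKL}. When it branches everywhere one obtains the groups of Cantor surfaces \cite{ABFPW,AF,FK}, which surject onto the Higman--Thompson groups $V_{d,r}$ and include the oriented ribbon Higman--Thompson groups \cite{SW}. Aramayona--Domat--Leininger classified the first family up to isomorphism, commensurability and quasi-isometry, and asked for the same classification of the second \cite[Question~1]{ADL}. For the quotients, Higman \cite{Higman} and Pardo \cite{Pardo} proved that $V_{d,r}\cong V_{d',r'}$ exactly when $d=d'$ and $\gcd(r,d-1)=\gcd(r',d-1)$; see also \cite{DM,Gorazd}. For the surface groups, Aramayona--Funar \cite{AF} showed that automorphisms are induced by homeomorphisms in the binary, finite-genus case, and Domingo-Zubiaga \cite{DZ} has computed presentations. Genevois--Lonjou--Urech \cite{GLU} settle many cases of the isomorphism problem for a different family, the braided versions of the groups $T_{n,m}$.

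Here is a brief description of the groups we consider; full definitions are in Section~\ref{sec:prelim}. Begin with a compact surface of genus $g$ with $r+b$ boundary circles. To each of $r$ of them attach a piece of genus $h$ with $d+1$ boundary circles, attach a further piece to each new boundary circle, and continue indefinitely. Call the result $\Sigma$. The group $B^b_d(g,h,r)$ consists of the mapping classes of $\Sigma$ which, outside a compact set, carry pieces to pieces by the tautological identifications. We allow all $g,h,b\ge0$ and $d,r\ge1$, except that we require $h\ge1$ and $r\ge2$ when $d=1$. Thus $B^0_1(g,h,r)$ is the surface Houghton group $B(g,h,r)$ of \cite{ADL}, while for $d\ge2$ we obtain all the groups $\mathcal B_{d,r}(O,Y)$ of \cite{ABFPW} in which $O$ and $Y$ are surfaces.

Throughout, $B=B^b_d(g,h,r)$ and $B'=B^{b'}_{d'}(g',h',r')$ are two such groups, with surfaces $\Sigma$ and $\Sigma'$. By the classification of surfaces, $\Sigma\cong\Sigma'$ precisely when $b=b'$ and one of the following holds: $d=d'=1$ and $r=r'$; or $d,d'\ge2$ and $h,h'\ge1$; or $d,d'\ge2$, $h=h'=0$ and $g=g'$. We say that $B$ and $B'$ \emph{satisfy \eqref{star}} if $d=d'$ and there are integers $k,l,m$ with $\gcd(k,d-1)=1$ and
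\begin{equation}\label{star}\tag{$*$}
kh'=h+l(d-1),\qquad r'=kr+m(d-1),\qquad g'=g+lr+mh'.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
The groups $B$ and $B'$:
\begin{enumerate}
\item are commensurable if and only if $\Sigma\cong\Sigma'$ and, in case $d\ge2$, they satisfy \eqref{star};
\item have isomorphic pure subgroups if and only if $\Sigma\cong\Sigma'$ and, in case $d=1$, also $h=h'$;
\item are isomorphic if and only if $\Sigma\cong\Sigma'$ and they satisfy \eqref{star}.
\end{enumerate}
\end{theorem}

For $d=1$, condition \eqref{star} forces $k=1$ and says that $h=h'$, $r=r'$ and $g'-g\in r\ZZ+h\ZZ$. So the case $d=d'=1$, $b=b'=0$ is the main theorem of \cite{ADL}. The case $d,d'\ge2$ answers the isomorphism and commensurability parts of their question. Part (1) is not a formal consequence of part (3): for odd $d\ge3$ the group $V_{d,r}$, and hence $B$, has a subgroup of index two \cite{Higman}, and for $h=0$ the group $B$ maps onto the mapping class group of the closed surface of genus $g$.

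If $d\ge2$ and the first two equations in \eqref{star} hold, then the third is equivalent to
\[(d-1)g-hr=(d-1)g'-h'r'.\]
In the most studied cases the criterion therefore reads as follows.

\begin{corollary}\label{cor:cases}
Let $d=d'\ge2$ and $b=b'$. Then $B$ and $B'$ are isomorphic, or equivalently commensurable, if and only if:
\begin{enumerate}
\item $g=g'$ and $\gcd(r,d-1)=\gcd(r',d-1)$, in the case $h=h'=0$;
\item $(d-1)g-r=(d-1)g'-r'$, in the case $h=h'=1$;
\item $g-hr=g'-h'r'$, in the case $d=2$ and $h,h'\ge1$.
\end{enumerate}
\end{corollary}

\begin{remark}
A few examples, with $b$ fixed and omitted, show what \eqref{star} does. Once $d\ge2$, the genus of the pieces is no longer an invariant: $B_2(0,1,1)\cong B_2(1,2,1)$, as one sees by reassigning the handle of each piece to whatever precedes it. The group $B_2(1,1,1)$ is not commensurable with these. Pardo's isomorphism $V_{4,1}\cong V_{4,2}$ has the counterparts $B_4(g,0,1)\cong B_4(g,0,2)$ and $B_4(0,2,1)\cong B_4(0,1,2)$, yet no $B_4(g,1,1)$ is isomorphic to any $B_4(g',1,2)$. Finally, it matters that one $k$ serves in both equations. The groups $B_{10}(0,3,3)$ and $B_{10}(1,6,3)$ share the values of $(d-1)g-hr$, $\gcd(h,d-1)$ and $\gcd(r,d-1)$, and are not isomorphic.
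\end{remark}

Quasi-isometric surface Houghton groups are commensurable \cite{ADL}. This fails for Cantor surfaces. The groups are finitely generated (Lemma~\ref{lem:fg}), and we give them right-invariant word metrics. Call a quasi-isometry $q\colon B\to B'$ \emph{geometric} if there is a homeomorphism $F$ between the interiors of $\Sigma$ and $\Sigma'$ such that, for each curve $\alpha$, the set of curves $\{q(f)Ff^{-1}(\alpha): f\in B\}$ is finite.

\begin{theorem}\label{thm:qi}
Let $d=d'\ge2$. If $\Sigma\cong\Sigma'$ and $\gcd(h,d-1)=\gcd(h',d-1)$, then $B$ and $B'$ are quasi-isometric. More precisely, these two conditions hold if and only if there are geometric quasi-isometries $B\to B'$ and $B'\to B$.
\end{theorem}

\begin{corollary}\label{cor:qi}
Fix $b\ge0$ and $d\ge2$.
\begin{enumerate}
\item The groups $B^b_d(g,h,r)$ with $h\ge1$ prime to $d-1$ form a single quasi-isometry class and infinitely many commensurability classes.
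\item The Higman--Thompson groups $V_{d,r}$, $r\ge1$, are all quasi-isometric.
\end{enumerate}
\end{corollary}

In particular, all three parts of \cite[Question~1]{ADL} are settled for binary Cantor surfaces of infinite genus without boundary. We do not obtain the quasi-isometry classification in general, since we have no obstruction to quasi-isometries that are not geometric, and Theorem~\ref{thm:qi} does not compare different values of $d$.

\begin{question}
For $d\ge2$, which of $d$, $\gcd(h,d-1)$ and the homeomorphism type of $\Sigma$ are quasi-isometry invariants of $B^b_d(g,h,r)$?
\end{question}

The proofs draw on several earlier ideas. Isomorphisms are shown to come from homeomorphisms by Ivanov's method \cite{Ivanov}, in the infinite-type form of Bavard--Dowdall--Rafi \cite{BDR} that is also used in \cite{ADL}. Our invariant, which replaces the torsion argument of \cite{ADL}, is modeled on the Bowen--Franks group of a shift of finite type. The moves of Section~\ref{sec:subst} extend the engulfing of \cite{ADL}, and are surface versions of the row operations used by Franks \cite{Franks} and Boyle \cite{Boyle} for flow equivalence. The quasi-isometries combine an Eilenberg--Mazur swindle with a coupling argument in the spirit of Gromov \cite{Gromov}.

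\section{Preliminaries}\label{sec:prelim}

All surfaces are oriented. A \emph{block} is a compact connected surface in which some boundary circles are designated as \emph{exits} and at most one other as the \emph{entrance}. These circles are parametrized, the exits with the boundary orientation and the entrance with the opposite one, so that there is a preferred way to glue an entrance to an exit. Suppose two blocks have the same genus and the same number of boundary circles of each kind. Then every bijection between their exits is induced by an orientation-preserving homeomorphism that respects the parametrizations, and that can be prescribed on the undesignated circles. We use this fact without further comment.

Fix a block $Y$ of genus $h$ whose boundary consists of an entrance and $d$ numbered exits. Fix also a block $C$, the \emph{core}, of genus $g$, with $r$ numbered exits, $b$ undesignated circles and no entrance. The surface $\Sigma$ is built from $C$ by repeatedly gluing a copy of $Y$, called a \emph{piece}, to every free exit. A \emph{suited subsurface} is a connected union of $C$ and finitely many pieces. A \emph{cone} is the union of a piece, its \emph{top}, with all the pieces that it separates from $C$. The \emph{level} of a cone, or of its top, is $1$ if the top meets $C$, and increases by one at each further step away from $C$. Between any two cones there is a unique homeomorphism that maps pieces to pieces compatibly with their identifications with $Y$. We call it the \emph{rigid map}.

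A homeomorphism of $\Sigma$ is \emph{asymptotically rigid} if every end lies in a cone on which it is a rigid map. By compactness of the space of ends, this means that it carries some suited subsurface to another and is rigid on the complementary cones. The group $B=B^b_d(g,h,r)$ consists of the classes of such homeomorphisms in $\Map(\Sigma)$, where homeomorphisms and isotopies fix $\partial\Sigma$ pointwise. Up to isomorphism, it depends only on the parameters.

The \emph{pure subgroup} $PB$ is the kernel of the action of $B$ on the ends. When $d\ge2$ a cone is determined by its set of ends, so $PB$ is the group $\Map_c(\Sigma)$ of compactly supported classes; the quotient $B/PB$ is $V_{d,r}$ \cite[Proposition~4.3]{ABFPW}.

A finite family of pairwise disjoint cones is \emph{proper} if some end lies in none of them. In particular, a single cone is proper if it misses some end.

\begin{lemma}\label{lem:trans}
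If $(K_1,\dots,K_s)$ and $(L_1,\dots,L_s)$ are proper families, then some element of $B$ restricts to the rigid map $K_i\to L_i$ for every $i$.
\end{lemma}

\begin{proof}
Choose suited subsurfaces $W_1$ and $W_2$ having the $K_i$, respectively the $L_i$, among their complementary cones. Each has at least one other complementary cone, so we may add pieces until $W_1$ and $W_2$ contain equally many. They are then blocks of the same genus with the same number of exits. Take a homeomorphism $W_1\to W_2$ that fixes $\partial\Sigma$, respects parametrizations and sends $\partial K_i$ to $\partial L_i$, and extend it by rigid maps.
\end{proof}

From now on $n=d-1$. To $B$ we associate the triple $(A,e,u)$, where
\[A=(\ZZ e\oplus\ZZ x)/\langle he+nx\rangle,\qquad u=ge+rx\in A.\]
An isomorphism of triples is a group isomorphism $\theta\colon A\to A'$ with $\theta(e)=e'$ and $\theta(u)=u'$.

\begin{lemma}\label{lem:arith}
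The triples of $B$ and $B'$ are isomorphic if and only if $B$ and $B'$ satisfy \eqref{star}.
\end{lemma}

\begin{proof}
We have $A/\langle e\rangle\cong\ZZ/n\ZZ$. The element $e$ has infinite order if $n\ge1$, and order $h$ if $n=0$. Given an isomorphism $\theta$, write $\theta(x)=le'+kx'$. Passing to the quotients shows that $d=d'$ and $\gcd(k,n)=1$. The equation $\theta(u)=u'$ says that the last two equations in \eqref{star} hold for some $m$. If $n\ge1$, the first equation is equivalent to $\theta(he+nx)=0$. If $n=0$, then $r'=kr$ gives $k=1$, and comparing the orders of $e$ and $e'$ gives $h=h'$, which is again the first equation.

Conversely, given \eqref{star}, the formulas $e\mapsto e'$ and $x\mapsto le'+kx'$ define a homomorphism taking $u$ to $u'$. It induces isomorphisms $\langle e\rangle\to\langle e'\rangle$ and $A/\langle e\rangle\to A'/\langle e'\rangle$, so it is an isomorphism.
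\end{proof}

The group $A$ measures subsurfaces. Let $S$ be the interior of $\Sigma$. A \emph{domain} is a connected subsurface $Z\subset S$, closed as a subset, whose boundary consists of finitely many circles, each separating $S$. Choose a suited subsurface $W$ containing $\partial Z$ in its interior, let $j$ be the number of complementary cones of $W$ that lie in $Z$, and put
\[[Z]=\genus(Z\cap W)\,e+jx\in A.\]

\begin{lemma}\label{lem:class}
The class $[Z]$ does not depend on $W$, and is invariant under $B$ and under isotopy. It is additive when a domain is cut into domains along finitely many disjoint separating circles. A cone has class $x$, a finite-type domain of genus $a$ has class $ae$, and $[S]=u$.
\end{lemma}

\begin{proof}
Adding a piece to $W$ changes the formula by $0$ or by $he+nx=0$. If $f$ is asymptotically rigid, take $W$ so large that $f$ is rigid outside it, and use $f(W)$ to compute $[f(Z)]=[Z]$. This covers isotopies as well, since their effect on $Z$ is realized by compactly supported homeomorphisms. Additivity holds because genus is additive under gluing along separating circles. The last sentence follows from the definition.
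\end{proof}

A \emph{curve} is the isotopy class of a simple closed curve in $S$ that bounds neither a disk nor a once-punctured disk, and $T_\alpha$ is the Dehn twist about the curve $\alpha$. An orientation-preserving class commutes with a nontrivial power of $T_\alpha$ exactly when it fixes $\alpha$, and such a power fixes $\beta$ exactly when $i(\alpha,\beta)=0$ \cite[Chapter~3]{FM}. We need three facts about infinite-type surfaces without boundary.
\begin{itemize}
\item[(F1)] A mapping class that fixes every curve is trivial \cite{HMV1}.
\item[(F2)] A bijection between the curves of two such surfaces that preserves disjointness in both directions is induced by a homeomorphism \cite[Theorem~1.3]{BDR}, \cite{HMV2}.
\item[(F3)] Let $f\ne1$ be supported on a finite-type subsurface, and let $\partial f$ be the set of $f$-periodic curves that are disjoint from all other $f$-periodic curves. Then $\partial f$ is finite and nonempty \cite[Lemma~2.6]{BDR}.
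\end{itemize}

\section{Substitution}\label{sec:subst}

In this section we construct the isomorphisms. The number $b$ stays fixed. To pass from one decomposition of a surface to another, we go through decompositions that use pieces of several types.

Let $x_0,x_1,\dots,x_s$ be the standard basis of $\ZZ^{s+1}$. A vector $\sum a_jx_j$ is \emph{admissible} if all $a_j\ge0$ and $a_1+\dots+a_s>0$. It describes a block of genus $a_0$ having $a_j$ exits of \emph{type} $j$, for $1\le j\le s$. A \emph{system} is a tuple of vectors $(v;\rho_1,\dots,\rho_s)$ such that $v$ and all $x_i+\rho_i$ are admissible. Given a system, take a core described by $v$, with $b$ undesignated circles, and for each $i$ take a block $Y_i$ with an entrance, described by $x_i+\rho_i$. Build a surface from the core by repeatedly gluing a copy of $Y_i$ to each free exit of type $i$.

Every cone now has a type, that of its top, and rigid maps are defined between cones of the same type. The \emph{group of the system} is defined as before. For instance, $B$ is the group of $(gx_0+rx_1;\ hx_0+nx_1)$.

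\begin{lemma}\label{lem:moves}
The following moves do not change the isomorphism type of the group of a system.
\begin{itemize}
\item[(M0)] Renumber the types, or add a new type that occurs neither in $v$ nor in the old $\rho_i$.
\item[(M1)] Replace $v$ by $v+\rho_j$, provided the $x_j$-coefficient of $v$ is positive.
\item[(M2)] Replace $\rho_i$ by $\rho_i+\rho_j$, provided $i\ne j$ and the $x_j$-coefficient of $\rho_i$ is positive.
\end{itemize}
\end{lemma}

\begin{proof}
Move (M0) does not alter the decomposed surface, and (M1) absorbs one piece of type $j$ into the core.

For (M2), mark one exit of type $j$ on $Y_i$, and merge every piece of type $i$ with the piece at its marked exit. Since $i\ne j$, no piece takes part in two mergers. The merged block is described by $x_i+\rho_i+\rho_j$, so we obtain a decomposition of the same surface according to the new system. The new cones are the old cones not attached to a marked exit, with the same types and the same rigid maps. Hence a homeomorphism that is asymptotically rigid for the new decomposition is so for the old one.

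Conversely, suppose $f$ is rigid on an old cone $K$. If the type of $K$ is not $j$, then $K$ and $f(K)$ are new cones. If it is $j$, then the tops of $K$ and $f(K)$ have no marked exit, so the cones attached to their exits are new cones, and $f$ is rigid on these. The two decompositions therefore have the same asymptotically rigid homeomorphisms.
\end{proof}

\begin{lemma}\label{lem:shear}
If $h\ge1$, then $B^b_d(g,h,r)\cong B^b_d(g+r,h+n,r)$, and these groups have isomorphic triples.
\end{lemma}

\begin{proof}
Consider the system
\[v=gx_0+rx_1,\qquad \rho_1=x_0-x_1+x_2,\qquad \rho_2=(h-1)x_0+dx_1-x_2.\]
Adding $\rho_2$ to $\rho_1$ turns $\rho_1$ into $hx_0+nx_1$. Type $2$ can then be discarded, so the group is $B^b_d(g,h,r)$. Alternatively, add $\rho_1$ to $v$ a total of $r$ times and to $\rho_2$ a total of $d$ times. These vectors become $(g+r)x_0+rx_2$ and $(h+n)x_0+nx_2$, and type $1$ can be discarded. The statement about triples is \eqref{star} with $(k,l,m)=(1,1,0)$.
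\end{proof}

To realize values of $k$ other than $1$ we use the following elementary lemma, which is in the spirit of the positive factorizations of \cite{Boyle}.

\begin{lemma}\label{lem:lattice}
Let $\Lambda\cong\ZZ^3$, fix finitely many homomorphisms $\Lambda\to\ZZ$, and call a vector positive if they are all positive on it. Then any two equally oriented ordered bases of positive vectors are joined by a sequence of such bases, in which each step adds one basis vector to another or subtracts one from another.
\end{lemma}

\begin{proof}
Suppose first that the two bases have the same $i$th vector $w$. The remaining vectors give equally oriented bases of $\Lambda/\langle w\rangle$. Since elementary matrices generate $\mathrm{SL}_2(\ZZ)$, these differ by a sequence of operations $\rho\mapsto\rho\pm\rho^*$, where $\rho$ and $\rho^*$ are the two remaining vectors in some order. Each operation can be carried out among positive vectors if we first add $w$ to $\rho$ sufficiently many times. The two bases then agree modulo $w$, and adding multiples of $w$ to their vectors makes them equal.

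In general, let $w_1$ and $w_2$ be the first vectors of the two bases. Write $\Lambda=\Lambda_0\oplus\ZZ z$, where $\Lambda_0$ is a summand of rank two containing $w_1$ and $w_2$. Extend each $w_i$ to a basis $(w_i,w_i^*)$ of $\Lambda_0$, with the sign of $w_i^*$ chosen so that $(w_i,w_i^*,z)$ has the given orientation. After adding a multiple of $w_i$ to $w_i^*$ and a multiple of $w_1$ to $z$, all these vectors are positive. By the first paragraph we can pass from the first basis to $(w_1,w_1^*,z)$, then to $(w_2,w_2^*,z)$, and then to the second basis.
\end{proof}

\begin{proposition}\label{prop:suff}
If $\Sigma\cong\Sigma'$ and $B,B'$ satisfy \eqref{star}, then $B\cong B'$.
\end{proposition}

\begin{proof}
If $d=1$, then $h=h'$, $r=r'$ and $g'-g\in r\ZZ+h\ZZ$. By Lemma~\ref{lem:shear} and (M1) we may increase $g$ or $g'$ by $r$ or by $h$, and so make them equal.

Now let $n\ge1$. The numbers $h$ and $h'$ are both zero or both positive. In the second case, Lemma~\ref{lem:shear} allows us to assume that $h,h'\ge n$ and $|h-h'|<n$. Identify the two triples using Lemma~\ref{lem:arith}, and write
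\[x'=ax+ce,\qquad x=a'x'+c'e,\qquad 1\le a,a'\le n.\]
Then $aa'\equiv1\pmod n$, and multiplying these equations by $n$ gives $nc=ah-h'$ and $nc'=a'h'-h$.

If $a=1$, then $h=h'$ and $c=0$, so $x=x'$. The equality $u=u'$ now says that $(g,r)-(g',r')$ is a multiple of $(h,n)$, and (M1) finishes the proof. So assume $a\ne1$, in which case $2\le a,a'\le n-1$. If $h=0$, then $c=c'=0$. If $h>0$, then $0<2h-h'\le nc<nh$, so $0<c<h$, and likewise $0<c'<h'$.

By (M0), $B$ and $B'$ are the groups of the systems
\begin{align*}
v&=gx_0+rx_1,&\rho_1&=hx_0+nx_1,&\rho_2&=cx_0+ax_1-x_2,\\
v'&=g'x_0+r'x_2,&\rho_1'&=c'x_0-x_1+a'x_2,&\rho_2'&=h'x_0+nx_2.
\end{align*}
Let $\Lambda_2$ be the kernel of the map $\ZZ^3\to A$ sending $x_0,x_1,x_2$ to $e,x,x'$. It contains $v-v'$. Each of the pairs $(\rho_1,\rho_2)$ and $(\rho_1',\rho_2')$ is a set of defining relations for $A$, and so generates $\Lambda_2$. For both pairs, the matrix of $x_1$- and $x_2$-coefficients has determinant $-n$. They are therefore equally oriented bases of $\Lambda_2$.

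Call a vector \emph{positive} if its coefficient for every type is positive and, when $h>0$, so is its $x_0$-coefficient. (When $h=0$, the $x_0$-coefficient vanishes on $\Lambda_2$.) In the first system, replace $\rho_1$ by the positive vector
\[\rho_1-\rho_2=(h-c)x_0+(n-a)x_1+x_2.\]
This is the inverse of a move (M2). Adding the new $\rho_1$ twice to $\rho_2$ makes $\rho_2$ positive too. Treat the second system symmetrically.

Next apply the following steps to each of the two systems. Add $\rho_1$ to $\rho_2$, so that the $x_1$-coefficient of $\rho_2$ is at least $2$. Introduce a third type with $\rho_3=x_1-x_3$. Replace $\rho_2$ by $\rho_2-\rho_3$, which is the inverse of a move (M2) and makes $\rho_2$ positive for all three types. Finally, add $\rho_2$ to $\rho_1$, and add the new $\rho_1$ twice to $\rho_3$. The results are two equally oriented bases of positive vectors for the lattice $\Lambda=\Lambda_2\oplus\ZZ(x_1-x_3)$.

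Lemma~\ref{lem:lattice} joins these bases by moves (M2) and their inverses. Thus $B$ and $B'$ are the groups of systems $(v;\rho_1,\rho_2,\rho_3)$ and $(v';\rho_1,\rho_2,\rho_3)$ with the same positive $\rho_j$. Since $v-v'\in\Lambda$, there are positive integers $m_j,m_j'$ with $v+\sum m_j\rho_j=v'+\sum m'_j\rho_j$. One move (M1) makes the coefficients of all types in the core vector positive, after which every move (M1) is allowed. So this common vector can be reached from both $v$ and $v'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first show that isomorphisms come from homeomorphisms and preserve the triple. The three parts of the theorem are then deduced in turn.

\subsection{Conjugation}

A bar denotes the image in $\Map(S)$ of an element or subgroup of $B$. The kernel of $B\to\Map(S)$ is generated by the twists about the components of $\partial\Sigma$, and is central.

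\begin{proposition}\label{prop:conj}
Let $G$ have finite index in $B$ or in $PB$, and let $G'$ have finite index in $B'$ or in $PB'$. For every isomorphism $\psi\colon G\to G'$ there is a homeomorphism $F\colon S\to S'$ such that $\overline{\psi(f)}=F\bar fF^{-1}$ for all $f\in G$. In particular, $\Sigma\cong\Sigma'$.
\end{proposition}

\begin{proof}
The group $G$ contains a power of every Dehn twist, so its center fixes every curve. By (F1), the center is exactly the kernel of $G\to\bar G$. The same holds for $G'$, so we may replace $G$ and $G'$ by their images, and we drop the bars. Let $N\le G$ consist of the classes supported on suited subsurfaces, and define $N'$ likewise.

\smallskip\noindent\emph{Step 1: $\psi(N)=N'$.} Call a group \emph{tame} if none of its finitely generated subgroups contains a free abelian group of infinite rank. A finitely generated subgroup of $N$ embeds in the mapping class group of a finite-type surface, whose abelian subgroups are finitely generated \cite{BLM}. So $N$ is a tame normal subgroup of $G$. It suffices to show that a normal subgroup $H$ of $G$ with $H\not\le N$ is not tame.

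Call an element a \emph{shift} if it maps some cone $K$ rigidly onto a cone strictly contained in $K$. We claim that $H$ contains a shift. Take $f\in H\setminus N$. If $d\ge2$, then $f$ moves an end, and so $G$ has finite index in $B$. There is a cone $K$ on which $f$ is rigid and for which $(K,f(K))$ is a proper family. Lemma~\ref{lem:trans} gives an element $s$ that is the identity on $f(K)$ and maps $K$ rigidly onto a smaller cone inside $K$. After passing to a power, $s\in G$. Then $sf^{-1}s^{-1}f$ lies in $H$ and agrees with $s$ on $K$.

If $d=1$ and $f$ fixes every end, then $f$ or $f^{-1}$ is a shift. If $d=1$ and $f(\xi)\ne\xi$ for some end $\xi$, choose $s\in G$ that fixes every end and translates pieces towards $\xi$ and away from $f(\xi)$. Then $sf^{-1}s^{-1}f\in H$ translates towards $\xi$. This proves the claim.

Let $t\in H$ be a shift on the cone $K$. The curves $\alpha_i=\partial\, t^i(K)$, $i\ge1$, are distinct and pairwise disjoint. Choose $j\ge1$ with $T_{\alpha_1}^j\in G$. The commutator $T_{\alpha_1}^jtT_{\alpha_1}^{-j}t^{-1}=T_{\alpha_1}^jT_{\alpha_2}^{-j}$ lies in $H$. Its conjugates $T_{\alpha_i}^jT_{\alpha_{i+1}}^{-j}$ by powers of $t$ generate a free abelian group of infinite rank. So $H$ is not tame.

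\smallskip\noindent\emph{Step 2: a bijection of curves.} For subgroups $H_1,H_2$, write $H_1\preceq H_2$ if $H_1\cap H_2$ has finite index in $H_1$. This relation is transitive. Let $N_\alpha$ be the stabilizer in $N$ of the curve $\alpha$; it is the centralizer $C_N(T_\alpha^j)$ of any nontrivial power $T^j_\alpha\in N$. We make two observations, valid also in $N'$.
\begin{itemize}
\item[(a)] If $N_\alpha\preceq N_\beta$, then $\alpha=\beta$. Otherwise there is a curve $\gamma$ with $i(\gamma,\alpha)=0\ne i(\gamma,\beta)$, and a power of $T_\gamma$ lies in $N_\alpha$ while no nontrivial power lies in $N_\beta$.
\item[(b)] If $1\ne f\in N$, then $C_N(f)\preceq N_\alpha$ for some $\alpha$. Indeed, $C_N(f)$ permutes the finite nonempty set $\partial f$ of (F3).
\end{itemize}
Given $\alpha$, observation (b) provides curves $\alpha'$ and $\beta$ with $\psi(N_\alpha)\preceq N'_{\alpha'}$ and $\psi^{-1}(N'_{\alpha'})\preceq N_\beta$. By (a) we have $\beta=\alpha$, so $\psi(N_\alpha)\preceq N'_{\alpha'}\preceq\psi(N_\alpha)$. By (a) again, this property determines $\alpha'$. By symmetry, $\alpha\mapsto\alpha'$ is a bijection. Since $fN_\alpha f^{-1}=N_{f(\alpha)}$, we have
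\begin{equation}\label{eq:equiv}
f(\alpha)'=\psi(f)(\alpha')\qquad\text{for all }f\in G.
\end{equation}
In particular, $\psi(N_\alpha)=N'_{\alpha'}$.

\smallskip\noindent\emph{Step 3: disjointness.} Suppose $i(\alpha',\beta')=0$. Then a nontrivial power of $T_{\beta'}$ lies in $N'_{\alpha'}=C_{N'}(\psi(T_\alpha^j))$, so $\psi(T_\alpha^j)$ fixes $\beta'$. By \eqref{eq:equiv}, $T_\alpha^j$ fixes $\beta$, and so $i(\alpha,\beta)=0$. The converse follows by symmetry. By (F2), the bijection is induced by a homeomorphism $F$, and \eqref{eq:equiv} together with (F1) gives $\psi(f)=FfF^{-1}$. Finally, $S$ determines $\Sigma$, because the boundary circles of $\Sigma$ correspond to the isolated planar ends of $S$.
\end{proof}

Call a subgroup of $B$ \emph{transitive} if the isotopy classes of proper cones all lie in one of its orbits. By Lemma~\ref{lem:trans}, $B$ itself is transitive.

\begin{proposition}\label{prop:nec}
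If $B$ and $B'$ have isomorphic transitive subgroups of finite index, then they satisfy \eqref{star}.
\end{proposition}

\begin{proof}
Let $F$ be given by Proposition~\ref{prop:conj}. Up to isotopy, the images under $F$ of the proper cones lie in one $B'$-orbit. By Lemma~\ref{lem:class}, they all have the same class $y\in A'$. Cutting a proper cone into its top and $d$ proper cones, and applying $F$, we obtain $y=he'+dy$. Hence $e\mapsto e'$ and $x\mapsto y$ define a homomorphism $\theta\colon A\to A'$.

Let $Z$ be a domain, and let $W$ be a suited subsurface that contains $\partial Z$ in its interior and has at least two complementary cones. Then $Z$ is cut into the finite-type domain $Z\cap W$ and some number $j$ of proper cones, so
\[[F(Z)]=\genus(Z\cap W)\,e'+jy=\theta([Z]).\]
Taking $Z=S$ gives $\theta(u)=u'$. In the same way, $F^{-1}$ gives a homomorphism $\theta'\colon A'\to A$ with $\theta'(e')=e$ and $\theta'([Z'])=[F^{-1}(Z')]$. Then $\theta'\theta$ fixes $e$ and $x$, and $\theta\theta'$ fixes $e'$ and $x'$. So $\theta$ is an isomorphism of triples, and Lemma~\ref{lem:arith} applies.
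\end{proof}

\subsection{Commensurability}

The next lemma is the source of the difference between $d=1$ and $d\ge2$.

\begin{lemma}\label{lem:finiteindex}
If $d\ge2$, then every finite-index subgroup $G\le B$ is transitive.
\end{lemma}

\begin{proof}
We may assume that $G$ is normal. The proper cones lie in finitely many $G$-orbits. Among infinitely many pairwise disjoint cones there are therefore two in the same $G$-orbit, and these two form a proper family. By Lemma~\ref{lem:trans} and normality, any two cones that form a proper family lie in the same $G$-orbit.

Given proper cones $K_1$ and $K_2$, choose distinct ends $\xi_1$ outside $K_1$ and $\xi_2$ outside $K_2$. For sufficiently small cones $L_i$ around $\xi_i$, the families $(K_1,L_1)$, $(L_1,L_2)$ and $(L_2,K_2)$ are proper. So $K_1$ and $K_2$ lie in the same $G$-orbit.
\end{proof}

For $d=1$ we use the engulfing argument of \cite[Section~3]{ADL}, which is unaffected by the boundary.

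\begin{lemma}\label{lem:engulf}
The pure subgroup of $B^b_1(g,h,r)$ is isomorphic to a finite-index subgroup of $B^b_1(0,1,r)$ that does not depend on $g$.
\end{lemma}

\begin{proof}
In the surface defining $B^b_1(0,1,r)$, absorb $g$ pieces into the core and merge the others in consecutive groups of $h$. This gives a decomposition defining $B_1^b(g,h,r)$. Its pure group consists of the elements of $B^b_1(0,1,r)$ that fix each end and translate it by a multiple of $h$ pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
If $B$ and $B'$ are commensurable, then $\Sigma\cong\Sigma'$ by Proposition~\ref{prop:conj}. If moreover $d\ge2$, then $d'\ge2$, and \eqref{star} follows from Lemma~\ref{lem:finiteindex} and Proposition~\ref{prop:nec}. The converse follows from Proposition~\ref{prop:suff} when $d\ge2$, and from Lemma~\ref{lem:engulf} when $d=1$.
\end{proof}

\subsection{Pure subgroups}

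\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The conditions are sufficient, by Lemma~\ref{lem:engulf} when $d=1$, and because $PB=\Map_c(\Sigma)$ when $d\ge2$. Conversely, suppose $PB\cong PB'$. Proposition~\ref{prop:conj} shows that $\Sigma\cong\Sigma'$ and provides a conjugating homeomorphism $F$.

Suppose $d=1$, so that $d'=1$. Let $K$ be a cone and let $L$ be the cone obtained by removing its top. Some element of $PB$ takes $K$ to $L$, so $[F(K)]=[F(L)]$. By additivity, $[F(K)]=[F(L)]+he'$. As $e'$ has order $h'$, we conclude that $h'$ divides $h$. By symmetry, $h=h'$.
\end{proof}

\subsection{Isomorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Necessity follows from Propositions~\ref{prop:conj} and~\ref{prop:nec}, applied to $B$ and $B'$ themselves. Sufficiency is Proposition~\ref{prop:suff}.
\end{proof}

\section{Proof of Theorem~\ref{thm:qi}}

In this section $d=d'\ge2$.

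\subsection{Finite generation}

For $h\le1$, the group $B$ is of type $F_\infty$ \cite[Theorem~1.7]{ABFPW}. We need finite generation for all $h$.

\begin{lemma}\label{lem:fg}
The group $B$ is finitely generated.
\end{lemma}

\begin{proof}
We may assume $h\ge1$. We begin with a fact about compact surfaces, using the tools of \cite[Chapters~3 and~4]{FM}. Suppose that two disjoint separating circles cut a compact connected surface $W$ into $Q_1$, $P$ and $Q_2$, where the middle part $P$ has positive genus. We claim that $\Map(W)$ equals the subgroup $H$ generated by the classes supported in $Q_1\cup P$ or in $P\cup Q_2$.

If $W$ is closed, this holds because each of Lickorish's generating twists involves at most two consecutive handles. In general we induct on the number of boundary circles. Cap one of them by a disk with center $z$, and write hats for the capped surfaces. The group $H$ contains the twist about the capped circle, and by induction it surjects onto $\Map(\hat W)$. Let $\Pi\le\pi_1(\hat W,z)$ consist of the loops whose point-pushing maps come from $H$. By the capping and Birman exact sequences, it suffices to show that $\Pi$ is the whole group. If $z\in\hat P$, this follows from van Kampen's theorem. If, say, $z\in\hat Q_1$, move the basepoint along an arc in $\hat Q_1$ to the circle $Q_1\cap P$. Then $\Pi$ contains all loops in $\hat Q_1\cup P$ and is invariant under $\Map(P\cup Q_2)$. Up to inversion, the latter group permutes the nonseparating simple based loops in $P\cup Q_2$ transitively. These loops generate $\pi_1(P\cup Q_2)$, and one of them lies in $P$. The claim follows.

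Let $W_p$ be the union of the core and the pieces of level at most $p$. For a cone $K$, let $K^+$ be the union of its top and the $d$ pieces at the exits of the top. Given a suited subsurface $W\not\subset W_1$, let $Q_2$ be a piece of $W$ of greatest level, let $K$ be the cone whose top immediately precedes $Q_2$, and let $Q_1$ be the closure of $W\setminus K$. By the claim, $\Map(W)$ is generated by classes supported in $K^+$ or in a smaller suited subsurface. By induction, $\Map_c(\Sigma)$ is generated by $\Map(W_1)$ and the groups $\Map(K^+)$.

Let $K_1,\dots,K_{rd}$ be the cones of level $2$. By Lemma~\ref{lem:trans}, there are $s_j\in B$ mapping $K_1$ rigidly to $K_j$, and $t_1,\dots,t_d\in B$ mapping $K_1$ rigidly to the $d$ cones of level $3$ inside it. Every cone of level at least $2$ is the rigid image of $K_1$ under some product $s_jt_{i_1}\cdots t_{i_p}$. So $\Map_c(\Sigma)$ lies in the subgroup generated by the $s_j$, the $t_i$ and the finitely generated group $\Map(W_3)$. The lemma follows, since $B/\Map_c(\Sigma)=V_{d,r}$ is finitely generated \cite{Higman}.
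\end{proof}

\subsection{Changing the core}

We now absorb an extra handle, or an extra cone, by shifting along the ray to an end. The resulting homeomorphism is not asymptotically rigid, but it will be equivariant up to bounded error once the end is allowed to vary.

Assume that $b=b'$ and $h=h'$, and that we are in one of two cases:
\[\text{(I)}\quad (g,r)=(g'+1,r')\text{ and }h\ge1;\qquad\qquad\text{(II)}\quad (g,r)=(g',r'+1).\]
Build $\Sigma$ and $\Sigma'$ from the same block $Y$, so that rigid maps between their cones make sense, and fix an orientation-preserving identification $\partial\Sigma\to\partial\Sigma'$.

For $1\le i\le d$, choose a parametrized circle $c_i$ that cuts $Y$ into a block $D_i$ containing the entrance and a block $R_i$ containing the $i$th exit. We regard $c_i$ as an exit of $D_i$ and as the entrance of $R_i$. In case (I) we require $D_i$ to have genus one and no other exit. In case (II) we require it to have genus zero and exactly one other exit. Gluing $D_j$ to $R_i$ along the $i$th exit of $Y$ gives a block $Y_{ij}$ of genus $h$ with $d$ exits. Fix an orientation-preserving homeomorphism $\phi_{ij}\colon Y\to Y_{ij}$ that respects parametrizations, takes the entrance to $c_i$, and takes the $i$th exit to $c_j$.

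Let $\xi$ be an end of either surface, and let $K_p(\xi)$ be the cone of level $p$ containing it. The end has an address $(\xi_0,\xi_1,\dots)$: the cone $K_1(\xi)$ is attached to exit $\xi_0$ of the core, and $K_{p+1}(\xi)$ is attached to exit $\xi_p$ of the top of $K_p(\xi)$. Let $L_p(\xi)$ be the subsurface obtained from $K_p(\xi)$ by cutting off the copy of $D_{\xi_p}$ in its top. The region between $\partial L_p(\xi)$ and $\partial L_{p+1}(\xi)$ is a copy of $Y_{\xi_p\xi_{p+1}}$ with $d-1$ cones attached. For every $p\ge1$, map the top of $K_p(\xi)$ to this copy by $\phi_{\xi_p\xi_{p+1}}$, and extend rigidly over the $d-1$ cones at its exits other than $\xi_p$. These maps fit together to form a homeomorphism
\[\sigma_\xi\colon K_1(\xi)\to L_1(\xi),\qquad\sigma_\xi(K_p(\xi))=L_p(\xi).\]
The definition on $K_p(\xi)$ uses only $\xi_p,\xi_{p+1},\dots$, and the rule is the same at every level. Hence, for every rigid map $\kappa$ defined on $K_p(\xi)$,
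\begin{equation}\label{eq:natural}
\kappa\,\sigma_\xi=\sigma_{\kappa(\xi)}\,\kappa\quad\text{on }K_p(\xi).
\end{equation}

Call a pair $\omega=(\xi,\xi')$ of ends of $\Sigma$ and $\Sigma'$ \emph{matched} if $\xi_p=\xi'_p$ for all $p\ge1$. Every end of either surface belongs to a matched pair. For such a pair, let $\kappa_\omega\colon K_1(\xi)\to K_1(\xi')$ be the rigid map. We define a homeomorphism $F_\omega\colon\Sigma\to\Sigma'$ by first setting
\[F_\omega=\kappa_\omega\sigma_\xi=\sigma_{\xi'}\kappa_\omega\quad\text{on }K_1(\xi).\]
The union of $C'$ with the copy of $D_{\xi_1}$ at its exit $\xi_0'$ is a block with the same genus and number of exits as $C$. On $C$, let $F_\omega$ be a homeomorphism onto this block that respects parametrizations, takes $\partial K_1(\xi)$ to $\partial L_1(\xi')$, and extends the identification of boundaries. We choose it to depend only on $(\xi_0,\xi_0',\xi_1)$. Finally, extend $F_\omega$ rigidly over the other cones of level one. By construction:
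\begin{itemize}
\item[(i)] $F_\omega(K_p(\xi))=L_p(\xi')$ for all $p\ge1$, and so $F_\omega(\xi)=\xi'$;
\item[(ii)] $F_\omega$ is rigid near every end other than $\xi$;
\item[(iii)] the restriction of $F_\omega$ to $\Sigma\setminus K_p(\xi)$ depends only on $\xi_0'$ and $\xi_0,\dots,\xi_p$.
\end{itemize}

\begin{lemma}\label{lem:cocycle}
Let $\omega=(\xi,\xi')$ and $\eta=(\zeta,\zeta')$ range over matched pairs.
\begin{enumerate}
\item For each $f\in B$, the classes $F_\eta fF_\omega^{-1}$ with $\zeta=f(\xi)$ form a finite subset of $B'$.
\item For each $f'\in B'$, the classes $F_\eta^{-1}f'F_\omega$ with $\zeta'=f'(\xi')$ form a finite subset of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix an asymptotically rigid representative of $f$, and choose $p$ so that it is rigid on every cone of level $p$. Then $f(K_p(\xi))=K_{p'}(\zeta)$, where $p'$ is bounded in terms of $f$. By \eqref{eq:natural}, on $L_p(\xi')$ we have
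\[F_\eta fF_\omega^{-1}=\kappa_\eta\sigma_\zeta f\sigma_\xi^{-1}\kappa_\omega^{-1}=\kappa_\eta f\kappa_\omega^{-1},\]
which is a restriction of the rigid map $K_p(\xi')\to K_{p'}(\zeta')$. So $F_\eta fF_\omega^{-1}$ is rigid near $\xi'$. It is rigid near all other ends by (ii), and it fixes $\partial\Sigma'$, so it represents an element of $B'$. There are only finitely many possibilities for $L_p(\xi')$ and for the displayed map. On the complement of $L_p(\xi')$, our map is the composition
\[\Sigma'\setminus L_p(\xi')\to\Sigma\setminus K_p(\xi)\to\Sigma\setminus K_{p'}(\zeta)\to\Sigma'\setminus L_{p'}(\zeta'),\]
for which there are only finitely many possibilities by (iii).

For (2), choose $p$ so that $f'$ is rigid on every cone of level $p$, and write $f'(K_p(\xi'))=K_{p'}(\zeta')$. Then $f'(L_p(\xi'))=L_{p'}(\zeta')$, and on $K_p(\xi)$ we have
\[F_\eta^{-1}f'F_\omega=\kappa_\eta^{-1}\sigma_{\zeta'}^{-1}f'\sigma_{\xi'}\kappa_\omega=\kappa_\eta^{-1}f'\kappa_\omega,\]
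the rigid map onto $K_{p'}(\zeta)$. We conclude from (ii) and (iii) as before.
\end{proof}

\begin{proposition}\label{prop:swindle}
In cases \textup{(I)} and \textup{(II)}, there are geometric quasi-isometries $B\to B'$ and $B'\to B$. Moreover, $V_{d,r}$ and $V_{d,r'}$ are quasi-isometric.
\end{proposition}

\begin{proof}
Fix a matched pair $(\xi,\xi')$ and put $F=F_{(\xi,\xi')}$. Say that $f\in B$ and $f'\in B'$ are \emph{related} if $\omega=(f(\xi),f'(\xi'))$ is matched and $f'Ff^{-1}=F_\omega$ up to isotopy.

Given $f$, choose a matched pair $\omega$ with first entry $f(\xi)$. By Lemma~\ref{lem:cocycle}(1), $q(f)=F_\omega fF^{-1}$ lies in $B'$, and by (i) it is related to $f$. In the same way, Lemma~\ref{lem:cocycle}(2) gives for each $f'\in B'$ a related element $q'(f')\in B$.

If $f_1,f_2$ are related to $f_1',f_2'$ by the pairs $\omega_1,\omega_2$, then
\[f_2'(f_1')^{-1}=F_{\omega_2}\,(f_2f_1^{-1})\,F_{\omega_1}^{-1}.\]
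By Lemma~\ref{lem:cocycle}, each of $f_2f_1^{-1}$ and $f_2'(f_1')^{-1}$ therefore lies in a finite set that depends only on the other. Taking one of them to be a generator shows that $q$ and $q'$ are Lipschitz. Taking one of them to be the identity shows that $q'q$ and $qq'$ are at bounded distance from the identity maps. So $q$ and $q'$ are quasi-isometries.

The classes $q(f)Ff^{-1}$ are of the form $F_\omega$, and the classes $q'(f')F^{-1}(f')^{-1}$ are of the form $F_\omega^{-1}$. By (i) and (iii), these homeomorphisms have only finitely many restrictions to any given compact set. So $q$ and $q'$ are geometric.

Finally, Lemma~\ref{lem:cocycle} remains true when every map is replaced by the homeomorphism it induces on the ends. The same argument then gives a quasi-isometry $V_{d,r}\to V_{d,r'}$.
\end{proof}

\subsection{Quasi-isometries}

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
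Isomorphisms are geometric by Proposition~\ref{prop:conj}. A composition $q_2q_1$ of geometric quasi-isometries is geometric, because
\[q_2(q_1(f))F_2F_1f^{-1}=\bigl(q_2(q_1(f))F_2\,q_1(f)^{-1}\bigr)\bigl(q_1(f)F_1f^{-1}\bigr).\]
By Proposition~\ref{prop:swindle}, we may therefore change $r$ arbitrarily, and also $g$ when $h\ge1$.

Suppose that $\Sigma\cong\Sigma'$ and $\gcd(h,n)=\gcd(h',n)$. If $h=h'=0$, then $g=g'$ and we are done. Otherwise $h$ and $h'$ are positive and generate the same ideal of $\ZZ/n\ZZ$. So $kh'=h+ln$ for some $k$ prime to $n$, and we may take $k$ and $l$ positive. Theorem~\ref{thm:main}(3) gives $B\cong B^b_d(g+lr,h',kr)$, and changing the core gives geometric quasi-isometries to and from $B'$.

Conversely, let $q\colon B\to B'$ be geometric, with homeomorphism $F$. Then $\Sigma\cong\Sigma'$. By symmetry, it suffices to show that $\gcd(h',n)$ divides $h$. Suppose it does not. Define $\tau\colon A'\to\ZZ$ by $\tau(e')=n$ and $\tau(x')=-h'$. The image of $\tau$ does not contain $-h$, so the integer $\nu(K)=\tau([F(K)])+h$ is nonzero for every cone $K$ of $\Sigma$. Choose pairwise disjoint cones $K_1,K_2,\dots$ on which $\nu$ has constant sign.

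Fix a proper cone $K$. For $j\ge1$, cut it into a connected union of $j$ pieces and $1+jn$ cones. By Lemma~\ref{lem:trans}, some $f_j\in B$ takes these cones to $K_1,\dots,K_{1+jn}$. By additivity,
\[\tau([Ff_j(K)])=jhn+\sum_{i=1}^{1+jn}\bigl(\nu(K_i)-h\bigr)=-h+\sum_{i=1}^{1+jn}\nu(K_i),\]
which is unbounded in $j$. On the other hand, $[Ff_j(K)]=[q(f_j^{-1})Ff_j(K)]$. This class takes only finitely many values, since the curve $q(f_j^{-1})Ff_j(\partial K)$ does. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qi}]
The groups in (1) are quasi-isometric by Theorem~\ref{thm:qi}. By Theorem~\ref{thm:main}(1), the integer $(d-1)g-hr$ is a commensurability invariant, and it takes infinitely many values on them. Part (2) follows from case (II) of Proposition~\ref{prop:swindle}, by induction on $r$.
\end{proof}

\end{document}
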